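# A one-case proof of Madonna's splitting criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madonna proved that a rank two bundle without intermediate cohomology on a smooth hypersurface of degree $r$ in $\mathbb P^4$ splits unless $-r<2b-c_1<r-2$. Earlier proofs establish the two bounds by two different arguments. We obtain both at once by taking the third difference of the Hilbert function. The proof uses no exact sequence, hyperplane section, auxiliary curve or Castelnuovo–Mumford regularity. The same identity also gives Madonna's refinement in which only one cohomology group is assumed to vanish.

## 1. The theorem and its known proofs

Let $X\subset\mathbb P^4$ be a smooth hypersurface of degree $r\ge1$ over an algebraically closed field, and write $\mathcal O=\mathcal O_X$. By the Grothendieck–Lefschetz theorem [G, XII, 3.7], $\operatorname{Pic}X=\mathbb Z\cdot\mathcal O(1)$. For a rank two vector bundle $E$ on $X$, define integers $c_1$ and $b$ by
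$$\det E=\mathcal O(c_1),\qquad b=\max\{n : H^0(E(-n))\neq0\}.$$
The number $2b-c_1$ does not change when $E$ is twisted. We say that $E$ *splits* if it is a direct sum of two line bundles.

**Theorem 1** (Madonna [M, Theorem 1.1]). *If $H^1(E(n))=0$ for all $n\in\mathbb Z$, then $E$ splits unless*
$$-r<2b-c_1<r-2 .$$

After twisting so that $b=0$, the claim is that a non-split $E$ has $2-r<c_1<r$. I know three earlier proofs.

1. **Madonna [M]** restricts $E$ to a general hyperplane section and a general plane section. For $c_1\le 2-r$ he splits $E$ on the plane curve and lifts the splitting twice. He excludes $c_1\ge r$ by a separate chase through the restriction sequences.

2. **Ravindra [R, §2.1]** gives the shortest proof I know, crediting the lower-bound argument to Mohan Kumar, Rao and Ravindra [MRR].
   - For the upper bound, $E(r-1-c_1)$ is shown to be regular, hence globally generated by Mumford's theorem.
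   - For the lower bound, one passes to the zero scheme $C$ of a section. The Koszul and ideal sequences give $H^0(\mathcal O_C(n))=0$ for $n<0$. Adjunction gives $\omega_C=\mathcal O_C(c_1+r-5)$. Duality for a finite projection $C\to\mathbb P^1$ gives $H^0(\omega_C(2))\ne0$.

   His Proposition 1 assumes that $X$ is general of degree at least $6$, but uses this only to exclude the further value $c_1=r-1$.

3. **Ballico, Valabrega and Valenzano [BVV, §§4–5]**, following [VV] for $\mathbb P^3$, prove more general non-vanishing theorems with Euler characteristics. They use the explicit Riemann–Roch formula in $c_1(E)$, $c_2(E)$ and $c_2(X)$. Their non-stable case rests on the positivity of the degree of the zero scheme. Their stable case rests on the position of the roots of the Hilbert polynomial.

**What is new.** The statement is Madonna's, and the contribution here is the proof in §2. It has no case distinction: both bounds are read off from the single inequality
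$$2\max(-1,-c_1)<r-2-c_1 ,$$
which comes from one count of sections. It uses only Serre duality on $X$, the Hilbert series of $X$, and the leading coefficient of a Hilbert polynomial.

Compared with proof 2, it drops Mumford's theorem and the whole argument on the curve $C$. Compared with proof 3, it drops the Riemann–Roch formula, the second Chern classes and the zero scheme. It works in every characteristic. It does not assume Horrocks' criterion, and for $r=1$ it reproves that criterion for rank two bundles on $\mathbb P^3$.

The ingredients are classical. The use of Euler characteristics in this problem appears in [M, §3], [VV] and [BVV]. Step 1 below is a well-known observation, recorded for $\mathbb P^3$ in [VV, §2, no. 9]. Step 2 is the bundle analogue of the symmetry of Gorenstein Hilbert functions [DGO].

## 2. The proof

For a function $\varphi:\mathbb Z\to\mathbb Z$, let
$$D\varphi(n)=\varphi(n)-3\varphi(n-1)+3\varphi(n-2)-\varphi(n-3)$$
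be its third difference. We use three textbook facts.

**(a) Serre duality** [H, III.7.7]. Since $\omega_X=\mathcal O(r-5)$ and $E^\vee=E(-c_1)$,
$$h^i(E(n))=h^{3-i}(E(r-5-c_1-n)).$$

**(b) The Hilbert polynomial** [HL, §1.2]. The function $\chi(E(n))$ is a cubic polynomial with leading coefficient $\operatorname{rk}E\cdot\deg X/3!$. Its third difference is therefore the constant $2r$.

**(c) The Hilbert series of $X$** is $\sum_n h^0(\mathcal O(n))\,t^n=(1-t^r)/(1-t)^5$. Let $v$ be the third difference of $n\mapsto h^0(\mathcal O(n))$. Since $D$ multiplies a generating series by $(1-t)^3$,
$$\sum_n v(n)\,t^n=\frac{1+t+\dots+t^{r-1}}{1-t}.$$
Hence $v(n)\le r$ for all $n$, and $v(n)\le r-1$ for $n\le r-2$.

**Proof of Theorem 1.** Suppose that $E$ does not split. Twist so that $b=0$, and put
$$c=c_1,\qquad h(n)=h^0(E(n)),\qquad p=\max(-1,-c).$$

*Step 1. We have $h(n)=h^0(\mathcal O(n))$ for all $n\le p$.*

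Both sides vanish for $n<0$, so let $n\le -c$. Choose $0\neq s\in H^0(E)$. It vanishes on no divisor, because $\operatorname{Pic}X=\mathbb Z\cdot\mathcal O(1)$ and $b=0$.

For $\sigma\in H^0(E(n))$, the section $s\wedge\sigma$ of $\mathcal O(n+c)$ is zero. Otherwise $n+c=0$ and $s\wedge \sigma$ is a nonzero constant, so that $(s,\sigma):\mathcal O\oplus\mathcal O(c)\to E$ is an isomorphism.

Thus $\sigma=gs$ away from the zeros of $s$, for a unique section $g$ of $\mathcal O(n)$. These zeros have codimension at least two, so $g$ extends to $X$. Hence $H^0(E(n))=H^0(\mathcal O(n))\,s$.

*Step 2. For every integer $n$,*
$$Dh(n)+Dh(r-2-c-n)=2r. \tag{$*$}$$

Put $a=r-5-c$. By the hypothesis and (a),
$$\chi(E(n))=h(n)-h(a-n).$$
Take third differences in $n$. The left side gives $2r$, by (b). The term $-h(a-n)$ gives
$$-h(a-n)+3h(a-n+1)-3h(a-n+2)+h(a-n+3)=Dh(a+3-n).$$
This proves $(*)$.

*Step 3. Conclusion.*

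Put $q=r-2-c-p$. Since $p\ge -c$, we have $q\le r-2$. If $q\le p$, then $(*)$, Step 1 and (c) give
$$2r=Dh(p)+Dh(q)=v(p)+v(q)\le r+(r-1),$$
which is absurd. So $p<q$, that is,
$$\max(-2,-2c)<r-2-c .$$
This says exactly that $-r<-c<r-2$. $\qquad\blacksquare$

## 3. Two refinements by the same count

The proof of the main theorem is complete. This section shows that the method also gives two further results stated in [M].

### 3.1. One vanishing is enough

**Theorem 2** ([M, Theorem 3.8]). *Let $E$ be a rank two bundle on $X$ with $2b-c_1\le -r$ or $2b-c_1\ge r-2$. Put $m_0=\lfloor (r-3-c_1)/2\rfloor$. Then $E$ splits if and only if $H^1(E(m_0))=0$.*

**Proof.** Line bundles on $X$ have no $H^1$, which gives one direction.

Conversely, suppose that $E$ does not split. The bundle $E(m_0)$ is unchanged when $E$ is twisted, so assume $b=0$ and keep the notation $c,h,p,s$ of §2. Step 1 remains valid, since it used no hypothesis on $H^1$. We prove that
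$$H^1(E(m))\neq0\quad\text{for every integer $m$ with}\quad \frac{r-5-c}{2}<m<p. \tag{$**$}$$
This interval combines those of [BVV, Theorems 4.3 and 5.2] for hypersurfaces. It contains $m_0$, because the hypothesis on $2b-c_1$ says that $2p\ge r-2-c$.

Suppose $(**)$ fails, and let $m$ be the largest integer in the interval with $H^1(E(m))=0$.

We first show that $H^1(E(n))=0$ for all $n\le m$. This is a standard descent; compare [M, Propositions 3.2 and 3.4] and [BVV, Lemma 5.1]. Let $S$ be a general hyperplane section of $X$. It is smooth and irreducible, and $s|_S$ has finitely many zeros.

Since $H^1(E(m))=0$, every section $\tau$ of $E|_S(m+1)$ lifts to $X$. As $m+1\le p$, Step 1 gives $s|_S\wedge\tau=0$. Multiplying by a power of a linear form shows that the same holds for every section $\tau$ of $E|_S(n)$ with $n\le m$.

As in Step 1, such a $\tau$ equals $g\,s|_S$ with $g\in H^0(\mathcal O_S(n))$. Since $S$ is a surface in $\mathbb P^3$, the section $g$ is the restriction of a form, so $\tau$ lifts to $X$. Therefore $H^1(E(n-1))\to H^1(E(n))$ is injective for all $n\le m$, and the descent follows.

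Now put $f(n)=h(n)-h^1(E(n))$. By (a),
$$\chi(E(n))=f(n)-f(r-5-c-n),$$
so $(*)$ holds with $f$ in place of $h$. Put $q=r-3-c-m$. Since $2m\ge r-4-c$, we have $q\le m+1\le p$. Step 1 and the descent then give
$$2r=Df(m+1)+Df(q)\le v(m+1)-h^1(E(m+1))+v(q).$$
By (c), this forces $h^1(E(m+1))=0$ and $q\ge r-1$. The last inequality gives $m+1<-c\le p$. So $m+1$ also lies in the interval, contradicting the choice of $m$. $\qquad\blacksquare$

### 3.2. Other threefolds

**Theorem 3** ([M, Theorem 3.9]). *Let $X$ be a smooth projective threefold with $\operatorname{Pic}X=\mathbb Z\cdot\mathcal O(1)$, where $\mathcal O(1)$ is ample. Suppose that $\omega_X=\mathcal O(e)$ and that $H^1(\mathcal O(n))=0$ for all $n$. Then a rank two bundle $E$ with $H^1(E(n))=0$ for all $n$ splits unless $-e-5<2b-c_1<e+3$.*

**Proof.** Let $d=\mathcal O(1)^3$. Suppose that $E$ is non-split with $b=0$, and define $c,h,p,v$ as in §2. Step 1 is unchanged. Put $q=e+3-c-p$. The computation of Step 2, applied to $E$ and to $\mathcal O$, gives
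$$Dh(p)+Dh(q)=2d,\qquad v(n)+v(e+3-n)=d .$$
Also $v(n)=0$ for $n<0$, and $v(0)=1$.

Suppose $q\le p$, so that $v(p)+v(q)=2d$. If $p=-1$, the left side is $0$. If $p=-c$, then $q=e+3$, so $v(q)=d-1$ and $v(p)=d-v(q-p)\le d$. Both are impossible. Hence $p<q$, which says that $-e-5<-c<e+3$. $\qquad\blacksquare$

## References

Numbering in [BVV], [M], [R] and [VV] refers to the arXiv versions.

[BVV] E. Ballico, P. Valabrega, M. Valenzano, *Non-vanishing theorems for rank two vector bundles on threefolds*, Rend. Istit. Mat. Univ. Trieste **43** (2011), 11–30. arXiv:1005.2080.

[DGO] E. D. Davis, A. V. Geramita, F. Orecchia, *Gorenstein algebras and the Cayley–Bacharach theorem*, Proc. Amer. Math. Soc. **93** (1985), 593–597.

[G] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux* (SGA 2), North-Holland, 1968.

[H] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Mathematics 52, Springer, 1977.

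[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[M] C. Madonna, *A splitting criterion for rank 2 vector bundles on hypersurfaces in $\mathbb P^4$*, Rend. Sem. Mat. Univ. Politec. Torino **56** (1998). arXiv:math/9804113.

[MRR] N. Mohan Kumar, A. P. Rao, G. V. Ravindra, *Arithmetically Cohen–Macaulay bundles on hypersurfaces*, Comment. Math. Helv. **82** (2007), 829–843.

[R] G. V. Ravindra, *Curves on threefolds and a conjecture of Griffiths–Harris*, Math. Ann. **345** (2009). arXiv:1005.3982.

[VV] P. Valabrega, M. Valenzano, *Non-vanishing theorems for rank 2 bundles on $\mathbb P^3$: a simple approach without the speciality lemma*, arXiv:0710.2242.
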